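\documentclass{article}
\usepackage{amssymb, amsmath}
\newcommand \la {\lambda}
\newcommand \gz {{\cal G}}
\newcommand \T {{\cal T}}
\newcommand \R {{\cal R}}
\newcommand \M {{\cal M}}
\newcommand \q {{\bf q}}
\newcommand \mm {{\bf m}}
\newcommand \Cor {{\rm Cor}}

\newtheorem {lemma} {Lemma}
\newtheorem {theorem} {Theorem}
\newtheorem {proposition} {Proposition}

\begin{document}

\title{The exact rate of decay of correlations for the Rauzy-Veech-Zorich
induction map.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the exact exponential rate of mixing of the Rauzy-Veech-Zorich induction
map for H\"older observables of small exponent, with upper and lower bounds that
agree up to a constant factor (Theorem \ref{main}). In genus at least two, we also
find the order of magnitude of the rate for all H\"older and integrability
exponents (Theorem \ref{range}).
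\end{abstract}

\section{Introduction.}

Avila and Bufetov \cite{ab} proved that correlations of H\"older observables decay
exponentially under the Rauzy-Veech-Zorich map, with an unspecified exponent.
Our aim is to identify the exponent. We first set up the notation, which is close to
that of \cite{ab, bufetov}; the results are stated in Subsection \ref{results}.

\subsection{The induction maps.}

Let $m\geq 2$. For $v\in{\mathbb R}^m$ put $|v|=\sum|v_i|$, and let $\|A\|$ be the
corresponding operator norm of a matrix. Let $\Delta_{m-1}$ be the open simplex
of positive vectors of norm one.

An interval exchange with lengths $\la$ and irreducible permutation $\pi$ is
recorded by a top row $1,\dots,m$ and a bottom row $\pi^{-1}1,\dots,\pi^{-1}m$.
Of the two symbols that end the rows, the one of greater length is the {\it winner}
and the other is the {\it loser}. A Rauzy operation subtracts the length of the
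loser from that of the winner, moves the loser from the end of its row to the
place just after the winner, and renumbers the symbols along the top row.
The operation is called $a$ on the first of the sets
$$
\Delta_\pi^+=\{\la\in\Delta_{m-1}: \la_{\pi^{-1}m}>\la_m\},\qquad
\Delta_\pi^-=\{\la\in\Delta_{m-1}: \la_m>\la_{\pi^{-1}m}\}
$$
and $b$ on the second. For $c=a,b$, its result is $(A(c,\pi)^{-1}\la, c\pi)$, where
$A(c,\pi)$ is a nonnegative integer matrix of determinant $\pm1$.

Fix a Rauzy class $\R$, that is, an orbit of the bijections $a$ and $b$, and let
$\Delta^{\pm}$ be the disjoint union of the sets $\Delta_\pi^{\pm}$, $\pi\in\R$.
The {\it Rauzy-Veech map} $\T$ applies one operation and normalizes the lengths.
The {\it Rauzy-Veech-Zorich map} is $\gz x=\T^{n(x)}x$, where $n(x)$ is the first time
at which the type of the operation changes. It interchanges $\Delta^+$ and $\Delta^-$.
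We write
$$
S=\gz^2:\Delta^+\to\Delta^+ .
$$

\subsection{Words and matrices.}

The letter $(c,n,\pi)$ stands for a run of $n$ operations $c$ starting at $\pi$.
A word is admissible if the types of its letters alternate and each run starts
where the preceding one ends. Let $A(w)$ be the product, from left to right, of the
matrices of all the operations in the word $w$, and let $\Delta(w)$ be the set of
points whose itinerary under $\gz$ begins with $w$.

Let $W_n$ be the set of admissible words with $2n$ letters, the first of type $a$.
For $w\in W_n$ we write $\ell(w)=n$. From now on, all words belong to
$\bigcup_{n\geq0}W_n$. If $w\in W_n$ leads from $\pi$ to $\pi'$, then
$$
t_w\la=\frac{A(w)\la}{|A(w)\la|}
$$
is the inverse branch of $S^n$ that takes $\Delta^+_{\pi'}$ onto
$\Delta(w)\subset\Delta^+_\pi$. Its Jacobian with respect to the Lebesgue measure
$\mm$ is $|A(w)\la|^{-m}$, and it does not expand the Hilbert metric
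$$
d(\la,\la')=\max_{i,j}\log\frac{\la_i\la'_j}{\la_j\la'_i}.
$$
Note that $|\la-\la'|\leq 2d(\la,\la')$ on $\Delta_{m-1}$.
For $w\in W_n$ and $x\in\Delta(w)$, put $A_n(x)=A(w)$.

\subsection{Zippered rectangles and invariant measures.}

The constructions recalled here are due to Veech \cite{veech} and Zorich
\cite{zorich}; for the coordinates that we use, see \cite{agy, viana}.
Zippered rectangles over $(\la,\pi)$ are parametrized by the open cone
$$
\Theta_\pi=\Big\{\tau\in{\mathbb R}^m:\ \sum_{i\leq j}\tau_i>0,\
\sum_{\pi i\leq j}\tau_i<0\ \text{ for } 1\leq j<m\Big\},
$$
and their heights are the positive numbers
$$
h_\pi(\tau)_i=\sum_{j<i}\tau_j-\sum_{\pi j<\pi i}\tau_j .
$$
The linear map $h_\pi$ is antisymmetric, so $\langle\tau,h_\pi(\tau)\rangle=0$.
Half of its rank is the {\it genus} of $\R$. On $\overline\Theta_\pi$, each of the
two sums above is at most $h_\pi(\tau)_i$ in absolute value, and these sums
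determine $\tau$. Therefore
\begin{equation}
\label{tauh}
C^{-1}|\tau|\leq|h_\pi(\tau)|\leq C|\tau| \quad\text{for }\tau\in\overline\Theta_\pi .
\end{equation}
In particular, $\overline\Theta_\pi$ contains no line.

Let $\Theta^a_\pi$ and $\Theta^b_\pi$ be the parts of $\Theta_\pi$ where $\sum\tau_i$
is positive and negative, respectively. Both are nonempty. For $c=a,b$ and
$A=A(c,\pi)$ we have
\begin{equation}
\label{cones}
A^{-1}\Theta_\pi=\Theta^c_{c\pi},\qquad h_{c\pi}(A^{-1}\tau)=A^th_\pi(\tau).
\end{equation}

Veech's infinite $\T$-invariant measure $\mu$ has the density
\begin{equation}
\label{density}
\int_{\Theta_\pi}\exp\big(-\langle\la,h_\pi(\tau)\rangle\big)\,d\tau .
\end{equation}
Zorich's finite $\gz$-invariant measure $\nu$ has the density $\rho$ given by the same
integral, taken over $\Theta_\pi^b$ if $\la\in\Delta^+_\pi$ and over $\Theta^a_\pi$ if
$\la\in\Delta_\pi^-$. Each of these integrals is a smooth positive function on the
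positive cone, homogeneous of degree $-m$ and decreasing in every $\la_i$.
The two measures are related by
\begin{equation}
\label{kac}
\mu(E)=\int\sum_{0\leq j<n(x)}1_E(\T^jx)\,d\nu(x).
\end{equation}
We scale $\mm$ so that $\nu(\Delta^+)=\nu(\Delta^-)=1$. The map $S$ is mixing with
respect to $\nu$ \cite{bufetov}. By \cite{zorich}, there is a number
$\theta\in(0,\infty)$, the top Lyapunov exponent of the Zorich cocycle, such that
\begin{equation}
\label{lyap}
\frac1{2n}\log\|A_n\|\to\theta\quad\text{almost everywhere.}
\end{equation}

\subsection{Formulation of the main results.}
\label{results}

Write $L_p=L_p(\Delta^+,\nu)$. For $0<\alpha\leq1$, let $H_\alpha$ be the space of
functions on $\Delta^+$ with finite norm
$$
|\phi|_{H_\alpha}=|\phi|_{L_1}+\sup\frac{|\phi(x)-\phi(y)|}{d(x,y)^\alpha},
$$
where $x,y$ lie in the same simplex $\Delta^+_\pi$ and $0<d(x,y)\leq1$. Put
$$
\Cor_n(\phi,\psi)=\int_{\Delta^+}\phi\cdot\psi\circ\gz^{2n}\,d\nu-
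\int_{\Delta^+}\phi\,d\nu\int_{\Delta^+}\psi\,d\nu .
$$

\begin{theorem}[Avila, Bufetov \cite{ab}]
\label{abthm}
For $0<\alpha\leq 1$ and $s>2$ there are $C,\delta_0>0$ such that
$$
|\Cor_n(\phi,\psi)|\leq Ce^{-\delta_0n}(|\phi|_{H_\alpha}+|\phi|_{L_s})|\psi|_{L_2}
$$
whenever $\phi\in H_\alpha\cap L_s$ and $\psi\in L_2$.
\end{theorem}

The true exponent is expressed through the renormalization matrices. Define
\begin{equation}
\label{delta}
\delta(\alpha)=-\lim_{n\to\infty}\frac1n\log\sum_{w\in W_n}\|A(w)\|^{-m-2\alpha}.
\end{equation}

\begin{proposition}
\label{pressure}
The limit (\ref{delta}) exists. The function $\delta$ is nondecreasing and concave,
$0<\delta(\alpha)\leq4\theta\alpha$, and $\delta(\alpha)/\alpha\to4\theta$ as $\alpha\to0$.
\end{proposition}

\begin{theorem}
\label{main}
For every Rauzy class there is $\gamma>0$ with the following property.
Let $0<\alpha\leq1$ and $1<p\leq\infty$ satisfy
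\begin{equation}
\label{small}
\delta(\alpha)<\gamma(1-1/p).
\end{equation}
\begin{enumerate}
\item There is $C$ such that for all $\phi\in H_\alpha$, $\psi\in L_p$ and $n\geq0$,
$$
|\Cor_n(\phi,\psi)|\leq Ce^{-\delta(\alpha)n}|\phi|_{H_\alpha}|\psi|_{L_p}.
$$
\item For every nonconstant $\psi\in L_p$ there is $C_\psi>0$ such that for all large $n$,
$$
\sup_{|\phi|_{H_\alpha}\leq1}|\Cor_n(\phi,\psi)|\geq C_\psi^{-1}e^{-\delta(\alpha)n}.
$$
\end{enumerate}
\end{theorem}

In particular, for all small $\alpha$ the best exponent in Theorem \ref{abthm} is
attained and equals $\delta(\alpha)=(4\theta+o(1))\alpha$. By the uniform boundedness
principle, no faster rate holds even if the constant may depend on $\phi$ and $\psi$
in an arbitrary way.

The next result covers all $\alpha$ and $p$. Let $\delta^*(\alpha,p)$ be the supremum
of the numbers $\delta>0$ for which an estimate
$|\Cor_n(\phi,\psi)|\leq Ce^{-\delta n}|\phi|_{H_\alpha}|\psi|_{L_p}$ holds, and
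zero if there are none.

\begin{theorem}
\label{range}
For all $0<\alpha\leq1$ and $1\leq p\leq\infty$,
\begin{equation}
\label{allrange}
\min\big(\delta(\alpha),\gamma(1-1/p)\big)\leq\delta^*(\alpha,p)\leq\delta(\alpha).
\end{equation}
If the genus is at least two, then there are $\Gamma>0$, a bounded function
$\phi\in H_1$ and sets $F_n\subset\Delta^+$, $n\geq1$, such that
\begin{equation}
\label{badsets}
\nu(F_n)\geq e^{-\Gamma n},\qquad |\Cor_n(\phi,1_{F_n})|\geq\tfrac12\nu(F_n).
\end{equation}
In that case $\delta^*(\alpha,p)\leq\Gamma(1-1/p)$, and, with $C$ depending only on $\R$,
$$
C^{-1}\min(\alpha,1-1/p)\leq\delta^*(\alpha,p)\leq C\min(\alpha,1-1/p).
$$
\end{theorem}

{\bf Remark 1.} One would like the equality $\delta^*(\alpha,p)=\delta(\alpha)$ to hold
without restrictions. Theorem \ref{range} disproves this for every class of genus at
least two: there, condition (\ref{small}) is necessary up to the value of $\gamma$.
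By (\ref{badsets}), there is then no uniform decay at all for $p=1$, in contrast with the
Gauss-Kuzmin-L\'evy theorem. The equality can also fail for $p=\infty$. Indeed, for $m=2$
the map $S$ is the square of the Gauss map, and $\delta(1)=-2\log 0.199\ldots$
\cite{dfv}, whereas Wirsing's eigenfunction \cite{wirsing} gives
$\delta^*(1,p)\leq-2\log0.303\ldots$. We do not compute $\gamma$, and we do not
determine the exact value of $\delta^*$ outside the range (\ref{small}).

{\bf Remark 2.} Theorem \ref{abthm} improved a stretched-exponential bound of Bufetov
\cite{bufetov}. Transfer operators of induced maps and limit theorems were later studied
by Aimino and Pollicott \cite{ap} and by Aimino, Nicol and Todd \cite{ant}, again with
unspecified exponents. Mere positivity of $\delta^*(\alpha,p)$ for $p>1$ can be deduced
from Theorem \ref{abthm} by interpolation.

{\bf Remark 3.} For smooth expanding maps, the essential spectral radius on spaces of
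smooth or H\"older functions is a pressure involving the {\it weakest} expansion
(Collet and Isola \cite{ci} in dimension one, Gundlach and Latushkin \cite{gl} in general;
see \cite{ce, sbj} for relations with mixing rates). For $m=2$, Theorem \ref{main} is a
result of this kind. In higher dimension it is not, because $\|A(w)\|^2$ is the order of
the {\it strongest} expansion on the branch $w$. The gain comes from averaging over branches
with different expanding directions. This principle has been used to bound
essential spectral radii on Sobolev spaces by Tsujii \cite{tsujii} and, for random maps, by
Bedrossian, Flynn and Punshon-Smith \cite{bfp} and by DeWitt and Dolgopyat \cite{dd}.
The Fourier argument in Lemma \ref{averaging} is adapted from the velocity averaging
lemma of Golse, Lions, Perthame and Sentis \cite{glps}.

\section{Proof of Theorem \ref{main}.}

Throughout, $\beta=1-1/p$, and $\asymp$ denotes equality up to a bounded factor. Unless
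we say otherwise, constants depend only on $\R$ and on the word $\q$ and the vector
$\tau_0$ chosen below.

\subsection{Return words.}

By \cite[\S4.1]{agy}, there is a {\it strongly positive} path of Rauzy operations: a path
from some $\pi$ to some $\pi'$ whose matrix $A$ has positive entries and satisfies
$A^{-1}(\overline\Theta_\pi\setminus\{0\})\subset\Theta_{\pi'}$. By (\ref{cones}), any
path containing it is also strongly positive. Close it to a loop at a permutation
$\pi_0$, append a full cycle of operations $b$, and prefix many full cycles of operations
$a$. We obtain a strongly positive word $\q$ whose first letter occurs in it only once.

Put $Y=\Delta(\q)$. This is an open simplex with compact closure in $\Delta_{m-1}$. On $Y$
we have $\rho\asymp1$, and $d$ is comparable to the Euclidean distance. Let $\M$ be the set
of words $w$ from $\pi_0$ to $\pi_0$, the empty word included, such that $t_wY\subset Y$.
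Let $\M_k\subset\M$ consist of the words that give the inverse branches of the $k$-th return
map to $Y$. Each of them is uniquely a product of $k$ words of $\M_1$. Since two
occurrences of $\q$ cannot overlap, every word of $\M_1$ begins with $\q$.

Put $J_w=\|A(w)\|^{-m}$. The coordinates of points of $Y$ are bounded below. Hence, for
any word $u$ ending at $\pi_0$, any $w\in\M$ and any $\la\in Y$,
\begin{equation}
\label{dist}
|A(u)\la|\asymp\|A(u)\|,\quad \|A(uw)\|\asymp\|A(u)\|\,\|A(w)\|,\quad
\nu(t_wY)\asymp J_w .
\end{equation}
We use the exponential estimates on returns to $Y$ from \cite[\S2.2]{ab}, which rest on
\cite{bufetov, agy}: there is $\epsilon_0>0$ such that
\begin{equation}
\label{tail}
\sum_{w\in\M_1}J_w\big(e^{\epsilon_0\ell(w)}+\|A(w)\|^{\epsilon_0}\big)<\infty .
\end{equation}
By Kac's formula, the entrance time $r(x)=\min\{j\geq0:S^jx\in Y\}$ then satisfies
\begin{equation}
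\label{entrance}
\nu(r\geq j)\leq Ce^{-\epsilon_0j}.
\end{equation}
Another consequence is that
\begin{equation}
\label{embed}
|\phi|_{L_s}\leq C(s)|\phi|_{H_\alpha}\quad\text{for every } s<\infty .
\end{equation}
Indeed, if $w\in\M_1$ and $j<\ell(w)$, then $S^jt_wY=t_uY$ for a suffix $u$ of $w$.
Points of this set have all coordinates at least $C^{-1}\|A(w)\|^{-1}$. Segments are
geodesics for $d$, so $|\phi|\leq C|\phi|_{H_\alpha}\log(2\|A(w)\|)$ on this set. By
Kac's formula it remains to observe that
$\sum_{w\in\M_1}\ell(w)J_w\log^s(2\|A(w)\|)$ converges, by (\ref{tail}).

\subsection{Reduction to three lemmas.}

We compare the correlations, from above and from below, with the sums
$$
z_n=z_n(\alpha)=\sum_{w\in\M,\ \ell(w)=n}\|A(w)\|^{-m-2\alpha},\qquad z_0=1 .
$$
The constant $\gamma\in(0,\epsilon_0/4]$ will be chosen in Lemma \ref{flatdecay}.

\begin{lemma}
\label{sums}
We have $z_n\leq e^{-\delta(\alpha)n}$ and $\frac1n\log z_n\to-\delta(\alpha)$.
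If $\delta(\alpha_1)<\gamma$, then there are $C$ and $n_0$, depending on $\alpha_1$, such
that $z_n(\alpha)\geq C^{-1}e^{-\delta(\alpha)n}$ for all $\alpha\leq\alpha_1$ and $n\geq n_0$.
\end{lemma}

\begin{lemma}
\label{upper}
For $0<\alpha\leq1$ and $p>1$,
$$
|\Cor_n(\phi,\psi)|\leq C(p)D_n|\phi|_{H_\alpha}|\psi|_{L_p},\quad\text{where}\quad
D_n=\sum_{j=0}^nz_je^{-\gamma\beta(n-j)} .
$$
\end{lemma}

\begin{lemma}
\label{lower}
Let $0<\alpha\leq1$, and let $\psi\in L_1$ be nonconstant. There are $i\geq0$, $C_\psi>0$
and bounded functions $\phi_n$ such that for all $n$,
$$
|\phi_n|_{H_\alpha}\leq C_\psi,\qquad\Cor_{n+i}(\phi_n,\psi)\geq C_\psi^{-1}z_n .
$$
\end{lemma}

Under (\ref{small}), Lemma \ref{sums} gives $D_n\leq C(\alpha,p)e^{-\delta(\alpha)n}$, so
Lemma \ref{upper} implies the first part of Theorem \ref{main}. The second part follows from
Lemmas \ref{sums} and \ref{lower}. We now prove the three lemmas; the main work is in
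Lemma \ref{upper}.

\subsection{Proof of Lemma \ref{sums} and Proposition \ref{pressure}.}

Concatenation of words gives $z_{j+k}\geq z_jz_k$. By (\ref{dist}), uniformly in $\alpha$,
\begin{equation}
\label{zint}
z_n\asymp\int_{Y\cap S^{-n}Y}\|A_n\|^{-2\alpha}\,d\nu .
\end{equation}
Since $\nu(Y\cap S^{-n}Y)\to\nu(Y)^2$, it follows from (\ref{lyap}) that $z_n>0$ for large
$n$ and that $\liminf\frac1n\log z_n\geq-4\theta\alpha$. By Fekete's lemma,
$-\frac1n\log z_n$ converges to a number $\delta\leq4\theta\alpha$, and
$z_n\leq e^{-\delta n}$ for all $n$.

By mixing, there is $n_1$ such that every $\pi\in\R$ is the end of a word
$u_\pi\in W_{n_1}$ that begins with $\q$, and the start of a word $u'_\pi\in W_{n_1}$
that ends at $\pi_0$. If $w\in W_n$ leads from $\pi$ to $\pi'$, then
$u_\pi wu'_{\pi'}\in\M$. Hence
$$
z_n\leq\sum_{w\in W_n}\|A(w)\|^{-m-2\alpha}\leq Cz_{n+2n_1},
$$
so the limit (\ref{delta}) exists and $\delta(\alpha)=\delta$. Monotonicity is clear, and
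concavity follows from H\"older's inequality. Positivity follows from (\ref{zint}) and
the bound $\log\|A(w)\|\geq C^{-1}\ell(w)$ of \cite[Lemma 2]{ab}.

Now let $\delta(\alpha_1)<\gamma$ and $\alpha\leq\alpha_1$. A word $w\in\M$ with
$\ell(w)=j+k$ can be written as $vuv'$, where $v,v'\in\M$, $\ell(v)\leq j$,
$\ell(v')\leq k$, and $u$ is empty or belongs to $\M_1$. By (\ref{dist}) and (\ref{tail}),
$$
z_{j+k}\leq C\tilde z_j\tilde z_k,\qquad\text{where}\quad
\tilde z_j=\sum_{i=0}^jz_ie^{-\epsilon_0(j-i)} .
$$
Choose $k_0$ so that $z_k(\alpha_1)\geq e^{-\gamma k}$ for $k\geq k_0$. The same then holds
for $z_k(\alpha)$, and supermultiplicativity gives
$z_i\leq e^{\gamma(j+k_0-i)}z_{j+k_0}$ for $i\leq j$. As $\gamma<\epsilon_0$, we get
$\tilde z_j\leq C(\alpha_1)z_{j+k_0}$, and therefore
$$
z_{j+k}\leq C_1z_{j+k_0}z_{k+k_0},
$$
with $C_1$ independent of $\alpha\leq\alpha_1$. Thus the sequence $C_1z_{n+2k_0}$ is
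submultiplicative, so it is at least $e^{-\delta(\alpha)n}$. This proves Lemma \ref{sums}.

Finally, fix $s>0$, put $n=\lfloor s/\alpha\rfloor$, and let $\alpha\to0$.
By (\ref{lyap}) and bounded convergence, the integral in (\ref{zint}) tends to
$e^{-4\theta s}\nu(Y)^2$. Lemma \ref{sums} then gives
$\limsup|n\delta(\alpha)-4\theta s|\leq C$, with $C$ independent of $s$. Dividing by $s$ and
letting $s\to\infty$, we obtain $\delta(\alpha)/\alpha\to4\theta$.
Proposition \ref{pressure} is proved.

\subsection{The direction of strongest expansion.}

Write $\Theta=\Theta^b_{\pi_0}$ and $h=h_{\pi_0}$, and fix $\tau_0\in\Theta$.
By (\ref{cones}), $A(w)^{-1}\Theta\subset\Theta$ for $w\in\M$. For a fixed
$\tau\in\Theta$, the vector $h(\tau)$ is positive, so (\ref{tauh}) and (\ref{cones}) give
$|A(w)^{-1}\tau|\asymp|A(w)^th(\tau)|\asymp\|A(w)\|$. Applying this to $\tau_0$ and to a basis
of ${\mathbb R}^m$ contained in $\Theta$, we find that
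\begin{equation}
\label{inverse}
|A(w)^{-1}\tau_0|\asymp\|A(w)^{-1}\|\asymp\|A(w)\|\quad\text{for } w\in\M .
\end{equation}

The next lemma says that the directions $A(w)^{-1}\tau$ do not concentrate near any
hyperplane. Put $\M_{k,l}=\{w\in\M_k:\ell(w)=l\}$, and let $|\cdot|_2$ be the Euclidean norm.

\begin{lemma}
\label{spread}
There are $C$ and $\kappa\in(0,1)$ with the following property. Let $\tau\in\Theta$ and
$\sigma_w=A(w)^{-1}\tau/|A(w)^{-1}\tau|_2$. Then for all $k,l\geq1$, $\eta>0$ and $|\xi|_2=1$,
$$
\sum_{w\in\M_{k,l},\ |\langle\xi,\sigma_w\rangle|\leq\eta}J_w\leq C(\eta+\kappa^k).
$$
\end{lemma}

{\bf Proof.} Consider the cones $A(w)^{-1}\Theta$, $w\in\M_{k,l}$.

They are pairwise disjoint. Indeed, by (\ref{cones}), the sign of the sum of the coordinates
of $\tau'\in A(w)^{-1}\Theta$ determines the last operation of $w$. Undoing this
operation and repeating, we read off all the operations of $w$ in reverse order, and after
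them one operation $b$. Since $w$ consists of $2l$ runs, the first of type $a$, the vector
$\tau'$ determines $w$.

They have angular diameter at most $C\kappa^k$. Indeed, the image of $\Theta_{\pi_0}$ under
$A(\q)^{-1}$ has finite diameter in the Hilbert metric of $\Theta_{\pi_0}$, so $A(\q)^{-1}$ is a
uniform contraction of that metric by Birkhoff's theorem. Inverse matrices of other loops do not
expand the metric, and each of the $k$ factors of $w$ begins with $\q$. Finally, angles are
bounded by a multiple of the Hilbert distance, because $\overline\Theta_{\pi_0}$ contains no line.

Each of them meets the unit ball in a set of volume at least $C^{-1}J_w$. Indeed, by
(\ref{inverse}) this set contains the image of
$\{\tau'\in\Theta:|\tau'|\leq C^{-1}\|A(w)\|^{-1}\}$ under the volume preserving map $A(w)^{-1}$.

For the words in the sum, these disjoint subsets of the unit ball lie in the slab
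$|\langle\xi,\cdot\rangle|\leq\eta+C\kappa^k$. Comparing volumes, we obtain the Lemma.

\subsection{Averaging over directions.}

Let $\hat Y\subset{\mathbb R}^m$ be the open convex cone over $Y$. In this subsection and the
next, a function $g$ on $Y$ is extended to $\hat Y$ so as to be homogeneous of degree $-m$.
For $w\in\M$ with $\ell(w)\leq n$, the change of variables formula then reads
\begin{equation}
\label{change}
\int_{t_wY}g\cdot\psi\circ S^n\,d\mm=\int_Y(g\circ A(w))\cdot\psi\circ S^{n-\ell(w)}\,d\mm .
\end{equation}
A bounded Borel function $g$ on $Y$ will be called {\it flat} if there is $\tau\in\Theta$ such
that $g(\la+t\tau)=g(\la)$ whenever $\la$ and $\la+t\tau$ lie in $\hat Y$. No regularity is
required in the other directions. If $g$ is flat along $\tau$ and $w\in\M$, then $g\circ A(w)$
is flat along $A(w)^{-1}\tau$. We show that a sum of such functions over many branches is close
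to a Lipschitz function.

\begin{lemma}
\label{averaging}
Let $g$ be flat, with $|g|\leq1$ on $Y$. For $k,l\geq1$, put
$$
G_{k,l}=1_Y\sum_{w\in\M_{k,l}}g\circ A(w).
$$
For every $N\geq1$ there is a function $V$ on $\Delta_{m-1}$, with supremum norm and Euclidean
Lipschitz constant at most $CN^m$, such that
$$
\int_{\Delta_{m-1}}|G_{k,l}-V|\,d\mm\leq C(N^{-1/4}+\kappa^{k/2}).
$$
\end{lemma}

{\bf Proof.} Let $g$ be flat along $\tau$, and let $\sigma_w$ be as in Lemma \ref{spread}.
Consider the convex polytope $K=\{\la\in\hat Y:1<|\la|<2\}$ and the functions
$$
U_w=1_K\cdot g\circ A(w),\qquad U=\sum_{w\in\M_{k,l}}U_w
$$
on ${\mathbb R}^m$. By (\ref{dist}), $|U_w|\leq CJ_w$ and $\sum_{w\in\M_{k,l}} J_w\leq C$.

By flatness, $U_w(\la+t\sigma_w)=U_w(\la)$ unless exactly one of the two points lies in $K$.
This happens on a set of volume at most $C|t|$. Plancherel's theorem gives
$$
\int|e^{it\langle\xi,\sigma_w\rangle}-1|^2\,|\widehat U_w(\xi)|^2\,d\xi\leq C|t|J_w^2 .
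$$
If $|s|\geq\sqrt N$, then the mean of $|e^{its}-1|^2$ over $0\leq t\leq2/\sqrt N$ is at least
$1$. Therefore
\begin{equation}
\label{transverse}
\int_{|\langle\xi,\sigma_w\rangle|\geq\sqrt N}|\widehat U_w(\xi)|^2\,d\xi\leq CN^{-1/2}J_w^2 .
\end{equation}

For $|\xi|_2>N$, write $\widehat U(\xi)=\Sigma_1(\xi)+\Sigma_2(\xi)$, where $\Sigma_1(\xi)$ is
the sum of $\widehat U_w(\xi)$ over the words with $|\langle\xi,\sigma_w\rangle|\geq\sqrt N$.
By (\ref{transverse}) and the triangle inequality, the $L_2$-norm of $\Sigma_1$ is at most
$CN^{-1/4}$. To $\Sigma_2$ we apply the Cauchy-Schwarz inequality and Lemma \ref{spread} with
$\eta=N^{-1/2}$:
$$
|\Sigma_2(\xi)|^2\leq C(N^{-1/2}+\kappa^k)\sum_{w\in\M_{k,l}}J_w^{-1}|\widehat U_w(\xi)|^2 .
$$
The integral of the last sum is at most $C\sum J_w\leq C$.

Let $U^N$ be the function whose Fourier transform is $\widehat U\,1_{\{|\xi|_2\leq N\}}$.
We have shown that
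$$
|U-U^N|_{L_2({\mathbb R}^m)}\leq C(N^{-1/4}+\kappa^{k/2}).
$$
By the Cauchy-Schwarz inequality, $U^N$ and its gradient are bounded by $CN^{m/2+1}\leq CN^m$. Put
$$
V(\la)=\frac1{\log2}\int_1^2U^N(t\la)\,t^{m-1}\,dt .
$$
The same formula with $U$ in place of $U^N$ gives $G_{k,l}$. Integration in polar coordinates
yields $\int|G_{k,l}-V|\,d\mm\leq C|U-U^N|_{L_2({\mathbb R}^m)}$, and the Lemma is proved.

\begin{lemma}
\label{flatdecay}
There is $\gamma\in(0,\epsilon_0/4]$ such that for every flat $g$, every $p>1$ and every
$\psi\in L_p$ with $\int\psi\,d\nu=0$,
$$
\Big|\int_Yg\cdot\psi\circ S^n\,d\mm\Big|\leq Ce^{-\gamma\beta n}\sup_Y|g|\;|\psi|_{L_p}.
$$
\end{lemma}

{\bf Proof.} We may assume that $n\geq1$ and $\sup_Y|g|\leq1$. First let $|\psi|\leq1$.
By (\ref{dist}) and (\ref{tail}), $\sum_{w\in\M_k}J_we^{\epsilon_0\ell(w)}\leq C^k$.
Take $k=\lceil\epsilon_1n\rceil$, with $\epsilon_1>0$ a small enough constant. Then the sets $t_wY$
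with $w\in\M_k$ and $\ell(w)>n/2$ have total measure at most $Ce^{-\epsilon_0n/4}$.
By (\ref{change}),
$$
\Big|\int_Yg\cdot\psi\circ S^n\,d\mm\Big|\leq Ce^{-\epsilon_0n/4}+
\sum_{1\leq l\leq n/2}\Big|\int_YG_{k,l}\cdot\psi\circ S^{n-l}\,d\mm\Big| .
$$
Fix a Lipschitz function $\chi:\Delta_{m-1}\to[0,1]$ with compact support, equal to $1$ on $Y$.
With $V$ from Lemma \ref{averaging}, we have $|G_{k,l}-\chi V|\leq|G_{k,l}-V|$. The function equal
to $\chi V/\rho$ on $\Delta^+_{\pi_0}$, and to zero elsewhere, has supremum norm and $H_1$-norm at
most $CN^m$. Applying Theorem \ref{abthm} to it, with $\alpha=1$ and $s=3$, we bound each term of
the last sum by
$$
C(N^me^{-\delta_0n/2}+N^{-1/4}+\kappa^{k/2}).
$$
The choice $N=e^{\delta_0n/(4m)}$ proves the Lemma for $p=\infty$, with some
$\gamma\in(0,\epsilon_0/4]$.

For general $p$, let $P$ be the transfer operator of $S$ with respect to $\nu$. Put
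$f=1_Yg/\rho$ and $f_n=P^nf-\int f\,d\nu$. The integral to be estimated is $\int f_n\psi\,d\nu$.
The case already treated gives $|f_n|_{L_1}\leq Ce^{-\gamma n}$. Since $P$ does not increase the
$L_\infty$-norm, $|f_n|_{L_\infty}\leq C$. Hence $|f_n|_{L_{1/\beta}}\leq Ce^{-\gamma\beta n}$,
and H\"older's inequality completes the proof.

\subsection{Proof of Lemma \ref{upper}.}

We may assume that $\int\psi\,d\nu=0$ and $|\psi|_{L_p}\leq1$. We first show that if $g$ is a
function on $Y$ whose supremum norm and Euclidean $\alpha$-H\"older constant are at most $1$, then
\begin{equation}
\label{onY}
\Big|\int_Yg\cdot\psi\circ S^n\,d\mm\Big|\leq CD_n .
\end{equation}
The idea is to expand $g$ in flat functions, using the fact that cylinders are very thin in the
direction $\tau_0$.

For $w\in\M$ and $\la\in A(w)\hat Y$, consider the segment
$$
I_w(\la)=(\la+{\mathbb R}\tau_0)\cap A(w)\hat Y .
$$
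Suppose that $|\la|=1$. The linear form $\langle\cdot,h(\tau_0)\rangle$ is constant on
$I_w(\la)$ and comparable to the norm on $\hat Y$, so all points of $I_w(\la)$ have norm
$\asymp1$. By (\ref{dist}), their images under $A(w)^{-1}$ have norm at most $C\|A(w)\|^{-1}$.
Thus $\la+t\tau_0\in I_w(\la)$ implies $|t|\,|A(w)^{-1}\tau_0|\leq C\|A(w)\|^{-1}$.
By (\ref{inverse}), the length of $I_w(\la)$ is at most $C\|A(w)\|^{-2}$.

Define $g_w(\la)$, for $\la\in A(w)\hat Y$, to be the value of $g$ at the midpoint of $I_w(\la)$.
This function is homogeneous of degree $-m$ and constant on each segment $I_w(\la)$, and
\begin{equation}
\label{approx}
|g-g_w|\leq C\|A(w)\|^{-2\alpha}\quad\text{on } t_wY .
\end{equation}
Telescoping along the returns to $Y$ up to time $n$, we have, almost everywhere on $Y$,
$$
g=g_\emptyset+\sum_{\ell(vu)\leq n}(g_{vu}-g_v)1_{t_{vu}Y}
+\sum_{\ell(v)\leq n<\ell(vu)}(g-g_v)1_{t_{vu}Y},
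$$
where $v\in\M$ and $u\in\M_1$ in both sums. At most $n+2$ terms are nonzero at any point, so we
may integrate term by term against $\psi\circ S^n$.

The function $g_\emptyset$ is flat and contributes at most $Ce^{-\gamma\beta n}$, by
Lemma \ref{flatdecay}.

In the first sum, the function $(g_{vu}-g_v)\circ A(vu)$ is flat along $A(vu)^{-1}\tau_0$.
By (\ref{approx}) and (\ref{dist}), it is bounded on $Y$ by $C\|A(v)\|^{-2\alpha}J_vJ_u$.
By (\ref{change}) and Lemma \ref{flatdecay}, the corresponding term contributes at most
$$
C\|A(v)\|^{-m-2\alpha}e^{-\gamma\beta(n-\ell(v))}\cdot J_ue^{\gamma\ell(u)} .
$$
Summing over $u$ by (\ref{tail}), and then over $v$, we get at most $CD_n$.

In the second sum, fix $v$ with $\ell(v)=j$. Let $B$ be the union of the sets $t_uY$ with
$u\in\M_1$ and $\ell(u)>n-j$. By (\ref{approx}), (\ref{change}), H\"older's inequality and
(\ref{tail}), the terms with this $v$ contribute at most
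$$
C\|A(v)\|^{-m-2\alpha}\int_B|\psi|\circ S^{n-j}\,d\nu\leq
C\|A(v)\|^{-m-2\alpha}e^{-\epsilon_0\beta(n-j)} .
$$
The sum over $v$ is again at most $CD_n$, and (\ref{onY}) is proved.

Now let $|\phi|_{H_\alpha}\leq1$. Up to a null set, $\{r=i\}$ is a disjoint union of sets $t_uY$
with $u\in W_i$. For such a word, with $i\leq n$,
$$
\int_{t_uY}\phi\cdot\psi\circ S^n\,d\nu=\int_Yg^u\cdot\psi\circ S^{n-i}\,d\mm,
\qquad g^u(\la)=\phi(t_u\la)\,\rho(A(u)\la).
$$
The function $\rho\circ A(u)$ is given on the positive cone by an expression that is homogeneous of
degree $-m$ and decreasing in each coordinate. So its logarithm is $m$-Lipschitz for $d$. Its integral
over $Y$ is $\nu(t_uY)$. Also, $t_u$ does not expand $d$, and $Y$ has finite diameter. It follows
that the supremum norm and the $\alpha$-H\"older constant of $g^u$ on $Y$ are at most
$$
C\int_{t_uY}(1+|\phi|)\,d\nu .
$$
By (\ref{embed}) and (\ref{entrance}), the sum of these bounds over $u$ is at most
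$C\nu(r=i)^{1/2}\leq Ce^{-2\gamma i}$. Since $D_{n-i}\leq e^{\gamma i}D_n$, estimate (\ref{onY}) gives
$$
\Big|\int_{\{r\leq n\}}\phi\cdot\psi\circ S^n\,d\nu\Big|\leq
C\sum_{i=0}^ne^{-2\gamma i}D_{n-i}\leq CD_n .
$$
By H\"older's inequality, the integral over $\{r>n\}$ is at most
$$
|\phi|_{L_{2/\beta}}\,\nu(r>n)^{\beta/2}\leq C(p)e^{-2\gamma\beta n}\leq C(p)D_n .
$$
Lemma \ref{upper} is proved.

\subsection{Proof of Lemma \ref{lower}.}

We may assume that $\int\psi\,d\nu=0$. By mixing, there is $i$ such that
$\tilde\psi=\psi\circ S^i$ is positive on a subset of $Y$ of positive measure. By (\ref{dist}),
there is $C_2$ such that
$$
C_2^{-1}J_w\leq\rho(A(w)\la)\leq C_2J_w\quad\text{for } w\in\M,\ \la\in Y .
$$
Let $f\geq0$ be a Lipschitz bump function with compact support in $Y$, centered at a Lebesgue point
where $\tilde\psi>0$. If its radius is small enough, the positive and negative parts of
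$\tilde\psi$ satisfy $\int f\tilde\psi^+d\mm>2C_2^2\int f\tilde\psi^-d\mm$. Consequently,
\begin{equation}
\label{bump}
\int_Yf\,\tilde\psi\cdot\rho\circ A(w)\,d\mm\geq C_\psi^{-1}J_w\quad\text{for all } w\in\M .
\end{equation}
Let $f_w$ be equal to $f\circ t_w^{-1}$ on $t_wY$ and to zero elsewhere, and put
$$
\phi_n=\sum_{w\in\M,\ \ell(w)=n}\|A(w)\|^{-2\alpha}f_w .
$$
By (\ref{bump}), $\Cor_{n+i}(\phi_n,\psi)\geq C_\psi^{-1}z_n$.

The Lipschitz constant of $t_w^{-1}$ on $t_wY$, for the norm $|\cdot|$, is at most
$2\|A(w)\|\,\|A(w)^{-1}\|$. By (\ref{inverse}), this is at most $C\|A(w)\|^2$. Since $f$ vanishes
near the boundary of $Y$, for all $x,y\in\Delta^+_{\pi_0}$ we have
$$
|f_w(x)-f_w(y)|\leq C_\psi\min\big(1,\|A(w)\|^2|x-y|\big)\leq
C_\psi\|A(w)\|^{2\alpha}|x-y|^\alpha .
$$
The supports of the terms of $\phi_n$ are disjoint, so $\phi_n$ is bounded by $\sup f$, and at most
two terms contribute to $\phi_n(x)-\phi_n(y)$. Hence the norms $|\phi_n|_{H_\alpha}$ are bounded
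uniformly in $n$. This proves Lemma \ref{lower} and completes the proof of Theorem \ref{main}.

\section{Proof of Theorem \ref{range}.}

\subsection{Reduction to an almost invariant set.}

The inequalities (\ref{allrange}) follow at once from Lemmas \ref{upper} and \ref{lower} and the
first sentence of Lemma \ref{sums}. For the remaining statements, consider the interval exchanges
that move the first interval by a small fraction of its length:
$$
R(\la,\pi)=\frac1{\la_1}\sum_{\pi j<\pi1}\la_j,\qquad
E_\epsilon=\{x\in\Delta^+\cup\Delta^-:R(x)<\epsilon\},\qquad 0<\epsilon\leq\tfrac12 .
$$

\begin{lemma}
\label{flux}
We have $\nu(\gz^{-1}E_\epsilon\setminus E_\epsilon)\leq2^m\epsilon$.
\end{lemma}

\begin{lemma}
\label{mass}
If the genus is at least two, then
$\nu(E_\epsilon\cap\Delta^+)\geq C^{-1}\epsilon\log(1/\epsilon)$.
\end{lemma}

Assume these lemmas. Fix a Lipschitz function $\phi\geq0$ with compact support in $\Delta^+$ and
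$\int\phi\,d\nu=1$. Put $\epsilon=e^{-\Gamma n}$ and $F_n=E_\epsilon\cap\Delta^+$. If $\Gamma$ is
large, then $E_\epsilon$ does not meet the support of $\phi$. An orbit that starts outside
$E_\epsilon$ and lies in $E_\epsilon$ at time $2n$ enters this set at one of $2n$ steps. So, by
Lemma \ref{flux},
$$
\int\phi\cdot1_{F_n}\circ\gz^{2n}\,d\nu\leq2^{m+1}n\epsilon\sup\phi .
$$
On the other hand, $\nu(F_n)\geq C^{-1}\Gamma n\epsilon$ by Lemma \ref{mass}. For large $\Gamma$,
this gives (\ref{badsets}). In particular,
$$
|\Cor_n(\phi,1_{F_n})|\geq\tfrac12e^{-\Gamma\beta n}|1_{F_n}|_{L_p},
$$
so $\delta^*(\alpha,p)\leq\Gamma\beta$. The last assertion of the Theorem follows, since
$\delta(1)\alpha\leq\delta(\alpha)\leq4\theta\alpha$ by Proposition \ref{pressure}.

In the proofs of both lemmas we use the projective chart $\la_1=1$. The densities of $\mu$ and $\nu$
are homogeneous of degree $-m$, so in this chart they are given by the same formulas, up to a
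constant factor, with respect to $d\la_2\cdots d\la_m$.

\subsection{Proof of Lemma \ref{flux}.}

The symbol $1$ always remains first in the top row. An operation $a$ does not change the numerator of
$R$ and does not increase $\la_1$. An operation $b$ whose loser is not $1$ does not change $R$: if
the winner precedes $1$ in the bottom row, then the loser is inserted next to it and makes up for the
subtracted length. After an operation $b$ whose loser is $1$, the numerator is at least
$\la_m-\la_1$. Therefore
$$
\T^{-1}E_\epsilon\setminus E_\epsilon\subset X_\epsilon,\qquad\text{where}\quad
X_t=\{(\la,\pi):\ \pi1=m,\ 1<\la_m/\la_1<1+t\}.
$$
By (\ref{kac}), $\nu(\gz^{-1}E_\epsilon\setminus E_\epsilon)\leq\mu(X_\epsilon)$.

A run of operations $b$ visits $X_1$ at most once, because $\la_m<\la_1$ for the rest of the run.
Using (\ref{kac}) again, we get $\mu(X_1)\leq\nu(\Delta^-)=1$. When $\la_1=1$ and $\la_m$ varies in
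$[1,2]$, the density (\ref{density}) changes by a factor of at most $2^m$. Hence
$\mu(X_\epsilon)\leq2^m\epsilon\,\mu(X_1)\leq 2^m\epsilon$, as required.

\subsection{Proof of Lemma \ref{mass}.}

By a theorem of Rauzy \cite{rauzy}, the class $\R$ contains a permutation $\pi$ with $\pi1=m$ and
$\pi m=1$. If $\pi$ fixed all the other symbols, then for $1<i<m$ we would have
$h_\pi(\tau)_i=\tau_1-\tau_m=h_\pi(\tau)_1+h_\pi(\tau)_m$, and the genus would be one. So there is a
largest $s$ with $1<s<m$ and $\pi s\neq s$.

Let $I=\{s_0,\dots,s\}$ be the shortest $\pi$-invariant interval ending at $s$. Then
$2\leq s_0<s$, and the restriction $\pi|I$ is irreducible. Put $I'=\{s+1,\dots,m\}$ and
$k=\pi^{-1}s$, so that $s_0\leq k<s$. Apply $m-s$ operations $b$ and then $m-s$ operations $a$,
keeping the old names of the symbols. We arrive at a permutation $\pi_*\in\R$ with the rows
$$
\begin{array}{ll}
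\text{top:}&1,\dots,k,\quad s+1,\dots,m,\quad k+1,\dots,s;\\[2pt]
\text{bottom:}&m,\ s+1,\dots,m-1,\quad1,\quad\pi^{-1}2,\dots,\pi^{-1}s .
\end{array}
$$
We index the coordinates by these names, and write $e_j$ for the coordinate vectors. The closure of
$\Theta^b_{\pi_*}$ contains the following two families of vectors.

\begin{enumerate}
\item A basis of ${\mathbb R}^I$ chosen in $\Theta^b_{\pi|I}$. The required inequalities hold because
both rows end with a symbol of $I$. The heights of these vectors vanish outside $I\cup I'$, because
the symbols $1,\dots,s_0-1$ precede all of $I$ in both rows.
\item The $m-s-1$ vectors $e_j-e_m$, $s<j<m$. The inequalities hold because $j$ precedes $m$ in the
top row and follows it in the bottom row. Their heights vanish outside $I'$, because $I'$ occupies
consecutive places in both rows.
\end{enumerate}

These vectors are linearly independent. Complete them to a basis $v_1,\dots,v_m$ of ${\mathbb R}^m$ by
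vectors of $\Theta^b_{\pi_*}$. Restricting the integral that defines $\rho$ to the cone spanned by
this basis, we obtain
\begin{equation}
\label{rholow}
\rho(\la,\pi_*)\geq C^{-1}\prod_{i=1}^m\langle\la,h_{\pi_*}(v_i)\rangle^{-1}
\quad\text{on }\Delta^+_{\pi_*}.
\end{equation}

For $\epsilon\leq t\leq1$, let $Q_t$ be the set of points $(\la,\pi_*)$ with $\la_1=1$, $\la_k>\la_s$ and
$$
1<\la_i<2\ \ (1<i<s_0),\qquad t<\la_i<2t\ \ (i\in I),\qquad 0<\la_i<\epsilon/m\ \ (i\in I').
$$
Then $Q_t\subset E_\epsilon\cap\Delta^+$, and the volume of $Q_t$ is at least
$C^{-1}t^{\#I}\epsilon^{m-s}$. By (\ref{rholow}), the density on $Q_t$ is at least
$C^{-1}t^{-\#I}\epsilon^{-(m-s-1)}$. Hence $\nu(Q_t)\geq C^{-1}\epsilon$. The sets $Q_t$ with
$t=2^{-j}$, $0\leq j\leq\log_2(1/\epsilon)$, are pairwise disjoint. This proves Lemma \ref{mass}, and
with it Theorem \ref{range}.

\end{document}
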